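\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{conv}[theo]{Convention}

\begin{document}

\title{Low degree curves on complex projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth complex surface in projective space, of Picard number $\rho$,
has at most $2\rho+C(d)$ negative curves of degree at most $d$, where $C(d)$ depends on $d$ alone.
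For lines on surfaces of large degree we obtain the sharp bound $2\rho$.
On minimal surfaces of non-negative Kodaira dimension, we bound the number of rational curves
of degree at most $d$ by $c_2+C'(d)$, and by $\frac9{10}c_2+C'(d)$ for general type,
with no restriction on the Chern numbers.
\end{abstract}

\maketitle

\section{Introduction}

Counting the curves of low degree on a projective surface is a classical problem.
For lines on surfaces in $\PP^3$, Salmon's flecnodal divisor gives a bound which is quadratic
in the degree of the surface; it was refined by Segre \cite{Segre} and by Bauer and Rams \cite{BR}.
For rational curves on surfaces of general type, bounds in terms of the Chern numbers were found
by Lu and Miyaoka \cite{LM} under the assumption $K^2>c_2$.

In this paper we consider all smooth complex surfaces $X\subset\PP^r$ at once.
We write $n$ for the degree, $\rho$ for the Picard number and $c_2$ for the Euler number of $X$, and put
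\begin{align*}
N_d&:=\#\{\text{curves } C\subset X \text{ with } C^2<0 \text{ and } \deg(C)\leq d\},\\
S_d&:=\#\{\text{rational curves } C\subset X \text{ with } \deg(C)\leq d\}.
\end{align*}
Miyaoka \cite{Miyaoka} estimated the number of low degree rational curves on K3 surfaces
and on canonical surfaces. In the second case his method needs an upper bound on $c_2/K^2$
which tends to $1$ as $d$ grows.
After work of Degtyarev on lines \cite{Degt}, Rams and Sch\"utt proved the inequality
\begin{equation}\label{eq:known}
S_d\leq c_2
\end{equation}
for K3 surfaces with $n>84d^2$ \cite{RS24} and for Enriques surfaces with $n>12d^2$ \cite{RS12};
see \cite{DR} for the exact maxima for smooth curves on K3 surfaces.
In these two cases the topology of $X$ is fixed.
For arbitrary surfaces, Chinburg and Stover \cite{CS} bounded the number of negative curves
of genus less than $b_1(X)/4$ by an exponential function of $\rho$.

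To our knowledge, it has remained open whether $N_d$ admits any bound in terms of $d$ and $\rho$ only,
and whether an analogue of \eqref{eq:known} holds on all minimal surfaces.
We answer both questions, with optimal leading terms.

\begin{theo}\label{thm1}
Let $d\in\NN$.
\begin{enumerate}
\item[(i)] There is a constant $C(d)$ such that every smooth complex surface $X\subset\PP^r$ satisfies
\[
N_d\leq 2\rho+C(d).
\]
\item[(ii)] There is an absolute constant $n_0$ such that, if $n\geq n_0$ and $X$ is not covered by lines,
then $X$ contains at most $2\rho$ lines. Equality can only hold if $X$ is a conic bundle.
\item[(iii)] For every $n\geq5$ there is a surface of degree $n$ with exactly $2\rho$ lines.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm2}
Let $d\in\NN$. There is a constant $C'(d)$ such that the following holds for all smooth minimal
complex surfaces $X\subset\PP^r$.
\begin{enumerate}
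\item[(i)] If $\kappa(X)\geq0$, then $S_d\leq c_2+C'(d)$.
\item[(ii)] If $\kappa(X)=2$, then $S_d\leq\frac9{10}c_2+C'(d)$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(iii)] there are minimal surfaces with $n$ and $c_2$ arbitrarily large such that
$\kappa=1$ and $S_3\geq c_2+9$, and others such that $\kappa=2$ and $S_1\geq\frac49c_2$.
\end{enumerate}
\end{theo}

If $K$ is ample, then $5K$ is very ample by Bombieri's theorem \cite[Ch.~VII]{BHPV}.
So there are at most $\frac9{10}c_2+C'(5d)$ rational curves with $K.C\leq d$, whatever the ratio $c_2/K^2$.

Both theorems rest on the following dichotomy.
By an \emph{isotropic divisor} we mean a nef effective divisor $F\neq0$ with $F^2=0$,
such as a fibre of a fibration.

\begin{theo}\label{thm3}
Let $d\in\NN$ and $\eps>0$. There are $b,h\in\NN$ such that every smooth complex surface $X\subset\PP^r$
of degree $n\geq h$ has one of the following properties.
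\begin{enumerate}
\item[(a)] There is an isotropic divisor $F$ of degree at most $b$, and all but at most $2d^2(b+d)^2$
curves of degree at most $d$ are orthogonal to $F$.
\item[(b)] All curves of degree at most $d$ are negative, and their Gram matrix has rank at least $(1-\eps)N_d$.
\end{enumerate}
\end{theo}

When the Picard number is bounded, as in \cite{Degt}, \cite{RS24}, the Hodge index theorem
excludes hyperbolic configurations of curves once $n$ is large.
We use the same argument, but in our setting it only controls configurations with boundedly many curves
of bounded self-intersection. Two further tools take care of the rest.
One is a flecnodal divisor for curves of degree at most $d$,
a variant of a construction of Guth and Zahl \cite{GZ}.
The other is the method by which Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ}
bound the multiplicity of the second eigenvalue of a graph.

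\begin{rem}
The constants given by our proofs are very large, and we do not compute them.
Thus we improve neither \eqref{eq:known} for K3 and Enriques surfaces nor the known bounds for lines in $\PP^3$.
We do not claim that the coefficient $\frac9{10}$ is optimal.
Some lower bound on $n$ is needed in Theorem \ref{thm1} (ii), as the cubic surface shows.
\end{rem}

\begin{rem}
All three theorems fail in characteristic $p>0$.
The Fermat surface of degree $n=p^k+1$ has $n^2(n^2-3n+3)$ lines (see \cite{PRS}),
while $\rho<c_2=n^3-4n^2+6n$.
\end{rem}

\begin{conv}
We work over $\CC$. Surfaces are smooth, connected and projective.
Curves are reduced and irreducible, but may be singular.
\end{conv}

\section{Set-up}

Let $H$ be the hyperplane class and $K$ the canonical class of $X$, so that $n=H^2$.
By the Hodge index theorem,
\begin{equation}\label{eq:hodge}
n\,D^2\leq(H.D)^2\qquad\text{for all } D\in\NS(X)\otimes\RR.
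\end{equation}
We call $w_C:=-C^2$ the \emph{weight} of a curve $C$, and we put
\[
P:=K+4H,\qquad a:=d^2+d+1.
\]

\begin{lemm}\label{lem:basic}
The class $P$ is ample. If $C\neq C'$ are curves of degree at most $d$ and $C$ is negative, then
\[
C.C'\leq d^2,\qquad w_C\leq d^2n,\qquad w_C\leq P.C\leq a\,w_C.
\]
\end{lemm}

\begin{proof}
A general projection $\pi:X\to\PP^2$ is finite, and its ramification divisor lies in $|K+3H|$
and does not contain a given curve. Hence $K+3H$ is nef and $P$ is ample.

Let $e=\deg(C)$ and let $C''$ be any curve other than $C$.
A general $\pi$ is also birational on $C$ and satisfies $\pi(C'')\neq\pi(C)$.
So $\pi^*\pi(C)-C\in|eH-C|$ is effective and contains neither $C$ nor $C''$.
Therefore $eH-C$ is nef. Now $(eH-C).C'\geq0$ and $(eH-C)^2\geq0$ give the first two inequalities.
Since $C$ is birational to the plane curve $\pi(C)$ via a morphism, we have $-2\leq2p_a(C)-2\leq e(e-3)$.
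The last claim follows from $P.C=2p_a(C)-2+w_C+4e$ and $w_C\geq1$.
\end{proof}

The curves of degree at most $d$ on $X$ form a bounded family, so they lie in finitely many numerical classes.
A negative curve is the only curve in its class, whence $N_d<\infty$.
If $\kappa(X)\geq0$, then $S_d<\infty$ as well, because rational curves cannot cover $X$.
Surfaces of small degree can therefore be absorbed into the constants:

\begin{lemm}\label{lem:small}
Fix $d,h\in\NN$. Then $N_d$ is bounded on the surfaces of degree $n\leq h$,
and $S_d$ is bounded on those with $\kappa\geq0$.
\end{lemm}

\begin{proof}
Such a surface spans a space of dimension at most $h+1$, so it belongs to one of finitely many
smooth projective families. In the relative Chow variety of such a family,
the negative curves of degree at most $d$ form a constructible set, and so do the rational ones.
The finite fibres of a constructible set over a variety have bounded cardinality.
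\end{proof}

We regard a finite set $\Gamma$ of curves as a graph, two distinct curves being adjacent if they meet.
Terms such as rank, corank and negative definite refer to its Gram matrix $G$.
The off-diagonal entries of $G$ are non-negative, so
\begin{equation}\label{eq:abs}
|x|^{\top}G\,|x|\geq x^\top Gx,
\end{equation}
where $|x|$ is the vector of absolute values of the coordinates of $x$.

\section{Parabolic case}\label{s:para}

In this section we assume that $X$ carries an isotropic divisor $F$.
By the Hodge index theorem, $F^\perp\subset\NS(X)\otimes\RR$ is negative semi-definite,
and $F^\perp/\RR F$ is negative definite of dimension $\rho-2$.

\begin{lemm}\label{lem:vert}
Let $\Gamma$ be a finite set of curves orthogonal to $F$.
Each connected component $\Gamma_i$ of $\Gamma$ is either negative definite,
or it has corank one and is the support of an isotropic divisor numerically proportional to $F$.
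Call the components of the second kind \emph{full}, and let $\phi$ be their number. Then
\[
\#\Gamma\leq\rho-2+\phi,\qquad \sum_{\Gamma_i\text{ full}}(\#\Gamma_i-1)\leq\rho-2.
\]
\end{lemm}

\begin{proof}
The Gram matrix of $\Gamma_i$ is negative semi-definite.
If $x\neq0$ lies in its kernel, then so does $|x|$ by \eqref{eq:abs},
and connectedness implies that no coordinate of $x$ vanishes.
So a non-zero kernel is spanned by a positive integral vector.
This vector defines an isotropic divisor in $F^\perp$, which must be proportional to $F$.
Finally, the components span mutually orthogonal subspaces of $F^\perp/\RR F$,
of dimension $\#\Gamma_i-1$ if $\Gamma_i$ is full and $\#\Gamma_i$ otherwise.
\end{proof}

On a K3 surface of large degree, no curve of low degree meets an isotropic divisor of low degree positively
\cite[\S7]{RS24}. In general such curves exist, but there are few of them.

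\begin{lemm}\label{lem:hor}
Suppose that $\deg(F)\leq b$ and $n\geq2(b+d)^2$.
Then at most $2d^2(b+d)^2$ curves $C$ of degree at most $d$ satisfy $F.C>0$.
If $d=1$, $b=2$ and $n\geq100$, then there are at most $4$.
\end{lemm}

\begin{proof}
Such a curve is negative, since otherwise $(C+F)^2\geq2$, contradicting \eqref{eq:hodge}.
Let $C_1,\dots,C_m$ be these curves, with weights $w_i$, and put
\[
D=\sum_i C_i/w_i,\qquad\sigma=\sum_i1/w_i.
\]
Then $D^2\geq-\sigma$, $D.F\geq\sigma$ and $H.D\leq d\sigma$.
Applying \eqref{eq:hodge} to $D+tF$ with $t\geq1$, we obtain
\begin{equation}\label{eq:t}
(2t-1)\,\sigma n\leq(d\sigma+tb)^2.
\end{equation}
The choice $t=\sigma+1$ gives $\sigma n\leq(b+d)^2(\sigma+1)$, hence $\sigma n\leq2(b+d)^2$.
This proves the first claim, because $m\leq d^2\sigma n$ by Lemma \ref{lem:basic}.
In the special case we have $\sigma\leq0.18$, and \eqref{eq:t} with $t=1$ gives
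$m\leq\sigma n\leq(\sigma+2)^2<5$.
\end{proof}

\section{Flecnodal divisor}\label{s:flec}

Next we show that all curves of low degree lie in one divisor whose class is controlled by $P$.
For surfaces in $\PP^3$ this goes back to Salmon in the case of lines, and to Guth and Zahl \cite{GZ} in general.
Since we need the dependence on $K$ for surfaces in $\PP^r$, we give a complete proof.

\begin{prop}\label{prop:flec}
There is a constant $c=c(d)$ such that, if $X$ contains only finitely many curves of degree at most $d^2$, then
\[
\sum_{\deg(C)\leq d}P.C\leq c\,P^2.
\]
\end{prop}

\begin{proof}
The assumption excludes $X=\PP^2$. Choose general linear forms $X_0,\dots,X_3$.
They define a finite birational morphism from $X$ onto a surface $\bar X\subset\PP^3$,
and a finite morphism $(X_0:X_1:X_2):X\to\PP^2$ with ramification divisor $R\in|K+3H|$.
Put $H_0=\{X_0=0\}$ and $(x,y,z)=(X_1,X_2,X_3)/X_0$.
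By generality, no curve of degree at most $d$ lies in $H_0$, and $x$ is non-constant on each of them.

On $U=X\setminus(R\cup H_0)$ the functions $x,y$ are local coordinates, so locally $z=z(x,y)$.
Let $k=2d^3+1$, and let
\[
j=\bigl(x,\,y,\,(\partial_x^\mu\partial_y^\nu z)_{\mu+\nu\leq k}\bigr):U\to J
\]
be the map to the affine space $J$ of $k$-jets of functions of two variables.

Consider the triples consisting of the $k$-jet of a function $z(x,y)$ at a point $(x_0,y_0)$,
with value $z_0$, and two polynomials $f(x,y)$, $g(x,z)$ of degree at most $d$, subject to two conditions:
\begin{enumerate}
\item $f(x_0,y_0)=g(x_0,z_0)=0$, while $f_y(x_0,y_0)\neq0$ and $g_z(x_0,z_0)\neq0$;
\item the solutions $y=Y(x)$ of $f=0$ and $z=Z(x)$ of $g=0$ through these points satisfy
$Z(x)\equiv z(x,Y(x))$ modulo $(x-x_0)^{k+1}$.
\end{enumerate}
These triples form a quasi-affine variety. By Chevalley's theorem its image $\mathcal W\subset J$ is constructible.
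So $\mathcal W$ is a Boolean combination of the zero sets of finitely many polynomials $\Phi_i$,
which depend on $d$ only.

\smallskip
\emph{Claim: $j^{-1}(\mathcal W)$ is not dense in $U$.}

Suppose that it is dense. By generic smoothness we can choose $f,g$ to depend holomorphically
on the point $s$ in some analytic open subset of $U$.
We use the values $(s_1,s_2)$ of $(x,y)$ as coordinates of $s$.
Then $Y(s,x)$ and $Z(s,x)$ are holomorphic near $\{x=s_1\}$,
and $Z-z(x,Y)$ is divisible by $(x-s_1)^{k+1}$.
Hence $Z_{s_i}\equiv z_y(x,Y)\,Y_{s_i}$ modulo $(x-s_1)^k$ for $i=1,2$, and
\[
\Delta:=Y_{s_1}Z_{s_2}-Y_{s_2}Z_{s_1}
\]
is divisible by $(x-s_1)^k$.
On the other hand, implicit differentiation shows that
\[
f_y\,g_z\,\Delta=f_{s_1}g_{s_2}-f_{s_2}g_{s_1}
\]
along the germ $\gamma_s:x\mapsto(x,Y(s,x),Z(s,x))$.
For fixed $s$, the right-hand side is a polynomial in $x,y,z$ of degree at most $2d$.
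The germ $\gamma_s$ lies on a component of $\{f=g=0\}$, which is a curve of degree at most $d^2$.
Since $k>2d^3$, B\'ezout's theorem forces $\Delta\equiv0$.

Up to sign, $\Delta$ is the Jacobian of the map $(s,x)\mapsto\gamma_s(x)$.
The restriction of this map to $\{x=s_1\}$ parametrizes the graph of $z$.
So the map has constant rank two near $\{x=s_1\}$, and its image lies in that graph.
Thus $\bar X$ is covered by curves of degree at most $d^2$.
All but finitely many of them are birational images of curves of the same degree on $X$.
This contradicts our assumption and proves the claim.

\smallskip
Let $\varphi$ be the product of those functions $\Phi_i\circ j$ which do not vanish identically on $U$.
Either all points of $U\cap\{\varphi\neq0\}$ map to $\mathcal W$, or none does. By the claim, none does.

Now let $C\not\subset R$ be a curve of degree at most $d$.
Let $f,g$ be the irreducible equations of its images in the $(x,y)$-plane and the $(x,z)$-plane.
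As $x$ is non-constant on $C$, conditions (1) and (2) hold at a general point of $C$.
Hence $\varphi$ vanishes on $C$.

It remains to bound the poles of $\varphi$.
The vector fields $\partial_x,\partial_y$ are regular on $\PP^2$, so on $X$ their poles are bounded by $R$.
If the poles of a function are bounded by $l(2R+H_0)$, then those of its two derivatives are therefore
bounded by $(l+1)(2R+H_0)$.
The poles of $x,y,z$ are bounded by $H_0$. Thus the poles of $\varphi$ are bounded by $c_0(2R+H_0)$,
where $c_0=(k+1)\sum_i\deg(\Phi_i)$.
Since $R+H_0\sim P$ is ample, we conclude that
\[
\sum_{\deg(C)\leq d}P.C\leq P.R+c_0\,P.(2R+H_0)\leq(2c_0+1)P^2.\qedhere
\]
\end{proof}

\section{Preparations for the locally elliptic case}\label{s:light}

In this section and the next, $\Gamma$ denotes a set of negative curves of degree at most $d$ on $X$.
Let $A_\Gamma$ be the symmetric matrix with zero diagonal and off-diagonal entries
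\[
A_{CC'}=\frac{C.C'}{\sqrt{w_Cw_{C'}}}.
\]
The Gram matrix of $\Gamma$ is congruent to $A_\Gamma-I$.
So the corank of $\Gamma$ is the multiplicity of $1$ as an eigenvalue of $A_\Gamma$.
The entries of $A_\Gamma$ are non-negative, so its largest eigenvalue $\lambda(\Gamma)$ is its spectral radius
and has a non-negative eigenvector. Note that $\Gamma$ is negative definite if and only if $\lambda(\Gamma)<1$.

\begin{defi}
We call $\Gamma$ \emph{$B$-elliptic} if every subset consisting of at most $B$ curves,
each of weight at most $B$, is negative definite.
\end{defi}

We first treat curves of bounded weight.
The proof adapts the argument of \cite{JTYZZ}, which consists in deleting a net and counting closed walks.

\begin{lemm}\label{lem:light}
Let $W\geq2$ be an integer and $\eps>0$.
There are $\eta\in(0,\frac12)$ and $B\in\NN$, depending only on $d,W,\eps$, with the following property.
If $\Gamma$ is $B$-elliptic and all its weights are at most $W$,
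then $A_\Gamma$ has at most $2\eps\,\#\Gamma$ eigenvalues greater than or equal to $1-\eta$,
counted with multiplicity.
\end{lemm}

\begin{proof}
Fix an integer $u\geq1/\eps$.
By Lemma \ref{lem:basic}, sets $V$ of at most $u$ curves of degree at most $d$ and weight between $1$ and $W$
give rise to only finitely many matrices $A_V$.
Choose $\eta\in(0,\frac12)$ such that $\lambda(V)\leq1-2\eta$ for all those which are negative definite, and such that
\[
1-W^{-4u}\leq(1-2\eta)^{4u}.
\]
Next choose $s\in\NN$ with $(1-2\eta)^{2s}\leq\eps(1-\eta)^{2s}$.
Finally, let $B$ exceed $u$, $W^2$, and the size of any ball of radius $s+2u$ in a graph
of valency less than $W^2$.

Every $C\in\Gamma$ has fewer than $W^2$ neighbours. Indeed, neighbours $C_1,\dots,C_{W^2}$ would give
\[
\Bigl(C+\sum_iC_i/w_{C_i}\Bigr)^2\geq-W+\sum_i1/w_{C_i}\geq0,
\]
which is impossible as $\Gamma$ is $B$-elliptic.
Consequently all balls of radius $s+2u$ in $\Gamma$ are negative definite.

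Call a connected component of $\Gamma$ \emph{large} if it has more than $u$ vertices.
In each large component choose a maximal set of vertices at mutual distance greater than $2u$,
and let $\Lambda$ be the union of these sets.
The balls of radius $u$ about the vertices of $\Lambda$ are disjoint, and each has more than $u$ elements.
So $\#\Lambda\leq\eps\,\#\Gamma$. By maximality, every vertex of a large component is within distance $2u$ of $\Lambda$.

We claim that all diagonal entries of $(A_{\Gamma\setminus\Lambda})^{2s}$ are at most $(1-2\eta)^{2s}$.
For the vertices of the components which are not large, this follows from the choice of $\eta$.
Let $v\notin\Lambda$ lie in a large component.
Let $V^+$ be the ball of radius $s+2u$ about $v$ in $\Gamma$,
and let $V$ be the ball of radius $s$ with $\Lambda$ removed.
From any vertex of $V$ we can walk to $\Lambda$ and back in at most $4u$ steps.
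Going back and forth along the first edge, we extend this to a closed walk of length exactly $4u$,
which lies in $V^+$ but not in $V$.
The non-zero entries of $A_\Gamma$ are at least $1/W$. So on $V\times V$ we have the entrywise inequality
\[
(A_{V^+})^{4u}\geq(A_V)^{4u}+W^{-4u}I.
\]
Evaluating both sides on a non-negative unit eigenvector for $\lambda(V)$, we obtain
\[
\lambda(V)^{4u}+W^{-4u}\leq\lambda(V^+)^{4u}<1,
\]
hence $\lambda(V)\leq1-2\eta$.
Closed walks of length $2s$ at $v$ in $\Gamma\setminus\Lambda$ stay in $V$, so the claim follows.

Thus $\tr\bigl((A_{\Gamma\setminus\Lambda})^{2s}\bigr)\leq\eps(1-\eta)^{2s}\,\#\Gamma$.
It follows that at most $\eps\,\#\Gamma$ eigenvalues of $A_{\Gamma\setminus\Lambda}$ are greater than or equal to $1-\eta$.
By Cauchy's interlacing theorem, restoring $\Lambda$ adds at most $\#\Lambda$ further ones.
\end{proof}

\section{Locally elliptic case}\label{s:heavy}

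We now allow arbitrary weights. We put $N=\#\Gamma$ and assume that
\begin{equation}\label{eq:flec}
\sum_{C\in\Gamma}P.C\leq c\,P^2,
\end{equation}
where $c=c(d)$ is the constant from Proposition \ref{prop:flec}.
The next lemma says that the curves of large weight are either few, or interact only weakly with $\Gamma$.

\begin{lemm}\label{lem:heavy}
Let $T\geq1$ and $\Gamma_T=\{C\in\Gamma:w_C>T\}$. Then
\[
\#\Gamma_T\leq c\,T^{-1/2}N\qquad\text{or}\qquad
\sum_{C\in\Gamma_T}\sum_{C'\in\Gamma}A_{CC'}^2\leq4a^2d^2\,T^{-1/4}N.
\]
\end{lemm}

\begin{proof}
By Lemma \ref{lem:basic} and \eqref{eq:flec}, we have $T\,\#\Gamma_T\leq cP^2$.
This gives the first alternative if $P^2\leq T^{1/2}N$. So assume that $P^2>T^{1/2}N$.

By the Hodge index theorem, the quadratic form $Q(D)=2(P.D)^2/P^2-D^2$ is positive definite on $\NS(X)\otimes\RR$,
and $(D.D')^2\leq Q(D)Q(D')$. We apply this to
\[
D=\sum_{C\in\Gamma}C/w_C,\qquad D'=\sum_{C\in\Gamma_T}C/w_C.
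\]
By Lemma \ref{lem:basic}, both $P.D$ and $P.D'$ lie in $[0,aN]$. Moreover $D^2\geq-N$ and $D'^2\geq-N/T$.
Hence $Q(D)\leq3a^2N$ and $Q(D')\leq3a^2T^{-1/2}N$, and therefore
\[
\sum_{C\in\Gamma_T}\sum_{C'\in\Gamma\setminus\{C\}}\frac{C.C'}{w_Cw_{C'}}
=D.D'+\sum_{C\in\Gamma_T}\frac1{w_C}\leq4a^2T^{-1/4}N.
\]
The second alternative follows, since $(C.C')^2\leq d^2\,(C.C')$ for $C\neq C'$.
\end{proof}

\begin{prop}\label{prop:rank}
Let $\eps>0$. There is $B\in\NN$, depending only on $d$ and $\eps$,
such that every $B$-elliptic set $\Gamma$ satisfying \eqref{eq:flec} has corank at most $5\eps N$.
\end{prop}

\begin{proof}
We define integers $2=W_0<W_1<\dots$ recursively.
Given $W_i$, let $\eta_i$ and $B_i$ be the constants of Lemma \ref{lem:light} for $W=W_i$.
Choose $W_{i+1}$ so large that
\[
c\,W_{i+1}^{-1/2}\leq\eps,\qquad 8a^2d^2\,W_{i+1}^{-1/4}\leq\eps\eta_i^2.
\]
Put $m=\lceil1/\eps\rceil$ and $B=\max(B_0,\dots,B_{m-1})$.

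For some $i<m$, at most $\eps N$ curves of $\Gamma$ have their weight in $(W_i,W_{i+1}]$. Delete these curves.
If the first alternative of Lemma \ref{lem:heavy} holds for $T=W_{i+1}$, delete $\Gamma_T$ as well.
Let $\Gamma'$ be the remaining set and $V=\ker(A_{\Gamma'}-I)$.
Deleting a curve lowers the corank by at most one, so $\Gamma$ has corank at most $\dim V+2\eps N$.

Write $A_{\Gamma'}=A'+E$, where $A'$ retains the entries indexed by two curves of weight at most $W_i$
and is zero elsewhere.
If $\Gamma_T$ was deleted, then $E=0$. Otherwise the second alternative of Lemma \ref{lem:heavy} holds.
In both cases
\[
\tr(E^2)\leq\eps\eta_i^2N.
\]
Let $V_0\subset V$ consist of the vectors orthogonal to all eigenvectors of $A'$ with eigenvalue at least $1-\eta_i$.
By Lemma \ref{lem:light}, we have $\dim V\leq\dim V_0+2\eps N$. For $x\in V_0$,
\[
x^\top Ex=x^\top x-x^\top A'x\geq\eta_i\,x^\top x.
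\]
So at least $\dim V_0$ eigenvalues of $E$ are greater than or equal to $\eta_i$.
The bound on $\tr(E^2)$ now gives $\dim V_0\leq\eps N$, and the proposition follows.
\end{proof}

\subsection*{Proof of Theorem \ref{thm3}}
Let $B$ be given by Proposition \ref{prop:rank} for $\eps/5$.
By Lemma \ref{lem:basic}, the Gram matrices of at most $B$ negative curves of degree at most $d$
and weight at most $B$ belong to a finite list which does not depend on $X$.
For each matrix $G$ in this list which is not negative definite, fix an integral vector $x\neq0$
with non-negative coordinates such that
\[
x^\top Gx>0\qquad\text{or}\qquad Gx=0.
\]
Such a vector exists by \eqref{eq:abs}.
Choose $b\geq d^2$ with $b\geq d\sum_ix_i$ for all these vectors, and put $h=2(b+d)^2$.

Let $n\geq h$. By \eqref{eq:hodge}, no effective divisor of degree at most $b$ has positive square.
By Lemma \ref{lem:hor}, property (a) holds as soon as there is an isotropic divisor of degree at most $b$.
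Assume that there is none. Then all curves of degree at most $d^2$ are negative, so they are finite in number.
By Proposition \ref{prop:flec}, the set $\Gamma$ of all curves of degree at most $d$ satisfies \eqref{eq:flec}.

If $\Gamma$ were not $B$-elliptic, one of the above vectors $x$ would define an effective divisor $F$
of degree at most $b$. As $F^2>0$ is excluded, we would have $Gx=0$, so $F$ would be isotropic.
Hence $\Gamma$ is $B$-elliptic, and Proposition \ref{prop:rank} gives (b).
\qed

\section{Proof of Theorem \ref{thm1} (i) and (ii)}

Let $b,h$ be given by Theorem \ref{thm3} for $\eps=\frac13$.
By Lemma \ref{lem:small} we may assume that $n\geq h$.
In case (b) we have $N_d\leq\frac32\rho<2\rho$.

In case (a), apply Lemma \ref{lem:vert} to the set $\Gamma$ of negative curves of degree at most $d$
which are orthogonal to $F$.
A full component has at least two elements, so $\phi\leq\rho-2$ and $\#\Gamma\leq2\rho-4$. Hence
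\[
N_d\leq2\rho-4+2d^2(b+d)^2,
\]
which proves (i).

For (ii), let $d=1$ and $n\geq\max(h,100)$.
A line with non-negative square moves in a family covering $X$, so all lines on $X$ are negative.
It remains to refine the count in case (a). Put $m_0=2(b+1)^2$.

Suppose first that some full component consists of two lines $\ell,\ell'$.
Then $w_\ell w_{\ell'}=(\ell.\ell')^2=1$, so both are $(-1)$-curves.
Contracting $\ell$ turns $\ell'$ into a smooth rational curve of square zero, which is a fibre of a ruling.
Thus $X$ is a conic bundle with fibre $\ell+\ell'$.
This fibre is an isotropic divisor of degree $2$ proportional to $F$.
By Lemma \ref{lem:hor}, at most four lines lie outside $\Gamma$, so $N_1\leq2\rho$.

Otherwise every full component has at least three elements. Then $\phi\leq\frac12(\rho-2)$ and
\[
N_1\leq\tfrac32(\rho-2)+m_0.
\]
This is less than $2\rho$ if $\rho\geq2m_0$.

For the finitely many values $\rho<2m_0$ we argue directly.
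The space $H^\perp$, with the negative of the intersection form, is Euclidean of dimension $k=\rho-1\geq1$.
The vectors $\ell-H/n$ attached to the lines have length at least $1$,
and their mutual inner products are $\frac1n-\ell.\ell'\leq\frac1n$.
Among any $2k+1$ unit vectors in $\RR^k$, two have positive inner product \cite{Rankin}.
By compactness, two of them have inner product at least $\delta_k$, for some constant $\delta_k>0$.
So if $n>1/\delta_k$ for all $k<2m_0$, then $N_1\leq2\rho-2$. This completes the proof of (ii).
\qed

\section{Proof of Theorem \ref{thm2} (i) and (ii)}

Let $X$ be minimal with $\kappa(X)\geq0$, and let $q$, $p_g$ and $\chi=1-q+p_g$ be the usual invariants.
We use the following standard facts \cite{BHPV}.
One has $0\leq c_2=12\chi-K^2\leq12\chi$, so that
\begin{equation}\label{eq:h11}
\rho\leq h^{1,1}=c_2-2\chi+2q,\qquad c_2-2\chi\leq\tfrac56c_2.
\end{equation}
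If $X$ is of general type, then Noether's inequality $K^2\geq2p_g-4$ gives
\begin{equation}\label{eq:noether}
c_2\leq10p_g+16.
\end{equation}

We begin with curves in fibres. For elliptic fibrations, this is the Euler number count used in \cite[\S5]{RS24}.

\begin{lemm}\label{lem:fibr}
Suppose that $X$ is fibred, with connected fibres, over a smooth curve of genus $q$.
Then the fibres contain at most $c_2$ rational curves.
If $X$ is of general type, they contain at most $\frac9{10}c_2+2$.
\end{lemm}

\begin{proof}
Let $g\geq1$ be the genus of a general fibre.
If a fibre $F_t$ has $l_t$ components, then its topological Euler number satisfies
\[
e(F_t)-(2-2g)=(l_t-1)+(2g-b_1(F_t)).
\]
The reduced fibre has arithmetic genus at most $g$.
So $b_1(F_t)\leq2g$ in general, and $b_1(F_t)\leq g$ if all components of $F_t$ are rational.
Let $\psi$ be the number of fibres of the latter kind, and put $L=\sum_t(l_t-1)$.
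The number of rational curves in fibres is at most $L+\psi$. Summing Euler numbers, we get
\[
L+g\psi\leq c_2-4(g-1)(q-1).
\]
This settles the case $g=1$. By Lemma \ref{lem:vert} and \eqref{eq:h11}, we also have
\[
L\leq\rho-2\leq c_2-2p_g+4(q-1).
\]
Adding these two inequalities with coefficients $1/g$ and $1-1/g$ yields
\[
L+\psi\leq c_2-2\Bigl(1-\frac1g\Bigr)p_g.
\]
For $g\geq2$ this is at most $c_2-p_g$.
If $X$ is of general type, then $g\geq2$, and we conclude by \eqref{eq:noether}.
\end{proof}

\subsection{Irregular surfaces}
Let $q>0$. The Albanese map $X\to\Alb(X)$ contracts all rational curves.
If its image is a curve, then that curve is smooth of genus $q$, the fibres are connected,
and Lemma \ref{lem:fibr} applies.

Otherwise the Albanese map is generically finite.
Let $X_m\to X$ be the pull-back of the multiplication by $m$ on $\Alb(X)$.
This is a connected \'etale cover of degree $m^{2q}$, over which each rational curve splits into $m^{2q}$ copies.
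The copies are contracted by the generically finite map $X_m\to\Alb(X)$,
so their classes are linearly independent. By the formula for $h^{1,1}$ in \eqref{eq:h11},
\[
m^{2q}S_d\leq m^{2q}(c_2-2\chi)+2q(X_m),\qquad q(X_m)=\sum_{\xi\in\Pic^0(X)[m]}h^1(X,\xi).
\]
The function $h^1(X,\xi)$ is bounded on $\Pic^0(X)$.
As the Albanese map is generically finite, it vanishes outside a proper closed subvariety,
by the generic vanishing theorem of Green and Lazarsfeld \cite{GL}.
Torsion points are equidistributed, so $q(X_m)=o(m^{2q})$.
Letting $m\to\infty$, we obtain $S_d\leq c_2-2\chi\leq\frac56c_2$.

\subsection{Regular surfaces}
Let $q=0$, so that $\rho\leq\frac56c_2$ by \eqref{eq:h11}.
We apply Theorem \ref{thm3} with $\eps=\frac1{15}$; by Lemma \ref{lem:small} we may assume that $n\geq h$.
In case (b),
\[
S_d\leq N_d\leq\tfrac{15}{14}\rho\leq\tfrac{25}{28}c_2\leq\tfrac9{10}c_2.
\]

In case (a), let $\Gamma$ be the set of rational curves of degree at most $d$ which are orthogonal to $F$.
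Then $S_d\leq\#\Gamma+2d^2(b+d)^2$.
If $\Gamma$ has at most one full component, then $\#\Gamma<\rho\leq\frac56c_2$ by Lemma \ref{lem:vert}.
Otherwise $\Gamma$ supports two disjoint effective divisors which are numerically proportional to $F$.
Since $q=0$, suitable multiples of them are linearly equivalent, and so they span a pencil without base points.
Its Stein factorization is a fibration over $\PP^1$ whose fibres are numerically proportional to $F$.
All curves of $\Gamma$ lie in fibres, so Lemma \ref{lem:fibr} bounds $\#\Gamma$ and completes the proof.
\qed

\section{Surfaces with many curves of low degree}

It remains to prove Theorems \ref{thm1} (iii) and \ref{thm2} (iii). One construction serves for both.
Let $G_0,G_1$ define plane curves of degree $e\geq2$ which meet transversally.
Let $(f_0:f_1):\PP^1\to\PP^1$ be a morphism of degree $k\geq1$ such that the curve $f_0(t)G_0+f_1(t)G_1=0$
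is smooth for every ramification point $t$. Then
\[
X=\{f_0G_0+f_1G_1=0\}\subset\PP^1\times\PP^2\subset\PP^5
\]
is a smooth surface, fibred over $\PP^1$, and each singular member of the pencil occurs as a fibre exactly $k$ times.
The $e^2$ base points of the pencil give sections which are lines. All other lines on $X$ lie in fibres.
One computes
\[
n=k+2e,\qquad K=\mathcal O_X(k-2,e-3),\qquad c_2=3k(e-1)^2+2e(3-e).
\]

\subsection{Conics}
For $e=2$, the surface $X$ is a rational conic bundle with $3k$ singular fibres, each consisting of two lines.
So $\rho=3k+2$, and there are exactly $6k+4=2\rho$ lines.
Since $n=k+4$, this proves Theorem \ref{thm1} (iii).

\subsection{Cubics}
Let $e=3$ and $k\geq3$, and take a general pencil, which has $12$ nodal cubics.
Then $X$ is minimal with $\kappa=1$ and $c_2=12k$.
It contains $12k$ nodal cubics and $9$ lines, so $S_3\geq c_2+9$.
In particular, for $d\geq3$ the constant in Theorem \ref{thm2} (i) cannot be omitted, however large $n$ is.

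\subsection{Quartics}
Let $e=4$ and $k\geq3$, and take the pencil spanned by $x^4-y^4$ and $y^4-z^4$.
Three of its members consist of four lines each.
Here $K$ is ample, $c_2=27k-8$ and $S_1\geq12k+16>\frac49c_2$.
This completes the proof of Theorem \ref{thm2} (iii).
\qed

\end{document}
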